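\documentclass{elsart}
\usepackage{hyperref}

\begin{document}

\begin{frontmatter}
\title{A short proof of Hadwiger's conjecture for proper circular arc graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper circular arc graph is the intersection graph of a family of arcs of a
circle, none of which properly contains another. Belkale and Chandran showed
that every such graph $G$ satisfies Hadwiger's conjecture, that is, has a
complete minor on $\chi(G)$ vertices. We give a short proof of their theorem.
It uses one construction of a minor, one coloring, and no outside result other
than Hall's marriage theorem.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A finite family of arcs of a circle defines a graph, with one vertex for each
arc and one edge for each pair of arcs that meet. The graphs obtained in this
way are the {\em circular arc graphs}. Those obtained from a family in which no
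arc properly contains another are called {\em proper}. The coloring of circular
arc graphs has been studied since the work of Tucker~\cite{Tucker}. Garey et
al.~\cite{Garey} showed that the problem is NP-hard, while Orlin, Bonuccelli
and Bovet~\cite{Orlin} solved it in polynomial time for proper families. This
paper concerns the relation between colorings and complete minors in the proper
case.

\begin{defn}
The \textbf{chromatic number} $\chi(G)$ is the least number of colors with
which the vertices of $G$ can be colored so that adjacent vertices get
different colors.
\end{defn}

\begin{defn}
A graph has a \textbf{$K_t$ minor} if it has $t$ disjoint nonempty vertex sets,
called \textbf{branch sets}, such that each induces a connected subgraph and
every two are joined by an edge.
\end{defn}

\begin{conj}[Hadwiger~\cite{Hadwiger}]
Every graph $G$ has a $K_{\chi(G)}$ minor.
\end{conj}

Robertson, Seymour and Thomas~\cite{RST} completed the proof of the conjecture
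for $\chi(G)\le 6$. A recent preprint of OpenAI~\cite{OpenAI} presents
counterexamples to the general statement. On the positive side, Reed and
Seymour~\cite{ReedSeymour} proved it for line graphs, Li and Liu~\cite{LiLiu}
for powers of cycles, and Belkale and Chandran~\cite{BC} for proper circular
arc graphs. Chudnovsky and Fradkin~\cite{CF} proved it for the larger class of
quasi-line graphs. They use the structure theorem of Chudnovsky and
Seymour~\cite{CS}, in which proper circular arc graphs appear as a basic class
under the name of circular interval graphs. We use nothing from their treatment
of that class, and our detailed comparison is with~\cite{BC} only.

Belkale and Chandran take a minimum counterexample, a large clique of $r$
consecutive arcs in it, and the integer $x=\chi-r$. They bound these parameters
by means of Gallai's theorem on critical graphs~\cite{Gallai} and a coloring
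theorem of Tucker~\cite{Tucker}. They then exclude several ways of routing $x$
disjoint paths around the circle, and finish with three different colorings,
each verified one color class at a time.

In this paper we reduce the proof to a single alternative. If some $2x$
consecutive arcs outside the chosen clique form a clique, then the minor can be
written down at once. If not, there is room to insert blank positions at three
places so that coloring the circle periodically with $\chi-1$ colors is proper.
Neither Gallai's nor Tucker's theorem is needed, and there are no cases
according to parity or residue.

\begin{rem}
Sources of the ideas.
\end{rem}
The labeling of the arcs, the two degree arguments in Lemma~\ref{lem:degree}
and the shape of the minor come from~\cite{BC}. Lemma~\ref{lem:minor} extends a
lemma proved there by a longer argument. Lemma~\ref{lem:block} is standard.
Lemma~\ref{lem:half} also follows from Gallai's theorem; our direct proof is a
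crown reduction, as used by Chor, Fellows and Juedes~\cite{CFJ}. Periodic
coloring, when the number of colors divides the number of arcs, is used
in~\cite{Orlin}, and an idea related to our blanks appears for unit arcs in the
work of Bosek and Zych-Pawlewicz~\cite{BZ}. Our contribution is the placement
of the blanks, which makes Lemma~\ref{lem:minor} sufficient to finish the
proof. All the lemmas are proved below.

\section{Preliminaries}

We identify vertices with their arcs. As usual, we may take the arcs to be
closed, none of them the whole circle, with all endpoints distinct. Each arc
runs clockwise from its \textbf{left endpoint} to its \textbf{right endpoint}.
We order the vertices cyclically by their left endpoints. Deleting arcs from a
proper family leaves a proper family, so the class of proper circular arc
graphs is closed under taking induced subgraphs.

\begin{defn}
A \textbf{segment} is a set of vertices that are consecutive in the cyclic
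order. A \textbf{block} is a segment that is a clique.
\end{defn}

\begin{lem} \label{lem:block}
In a proper circular arc graph, any two adjacent vertices lie in a common
block.
\end{lem}
\begin{pf}
Let $u$ be an arc. The arcs whose left endpoints lie in $u$ form a segment
containing $u$. None of them is properly contained in $u$, so all of them
contain the right endpoint of $u$. Hence this segment is a block. The lemma
follows because, of two arcs that meet, one contains the left endpoint of the
other. \qed
\end{pf}

\begin{thm}[Hall~\cite{Hall}] \label{thm:hall}
Let $(X_s)_{s\in I}$ be a finite family of finite sets such that
$|\bigcup_{s\in J}X_s|\ge |J|$ for every $J\subseteq I$. Then one can choose
distinct elements $y_s\in X_s$, one for each $s\in I$.
\end{thm}

\section{Hadwiger's conjecture for proper circular arc graphs}

Suppose that some proper circular arc graph violates Hadwiger's conjecture, and
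let $\mathcal{G}$ be one with as few vertices as possible. Fix a proper family
of arcs representing it. Table~\ref{table:notation} lists the notation for this
section.

\begin{table}[h]
\begin{tabular}{|p{0.08\linewidth}p{0.85\linewidth}|}
\hline
$n$ & the number of vertices of $\mathcal{G}$\\
$Q$ & a largest block, with vertices $q_1,\ldots,q_r$ in clockwise order\\
$A$ & the remaining vertices $a_1,\ldots,a_k$, continuing clockwise from $q_r$\\
$x$ & the difference $\chi(\mathcal{G})-r$\\
\hline
\end{tabular}
\caption{Parameters of $\mathcal{G}$}
\label{table:notation}
\end{table}

Since $Q$ is a clique and $\mathcal{G}$ is a counterexample, $x\ge 1$. For
every vertex $v$, the graph $\mathcal{G}-v$ has no $K_{r+x}$ minor, so by
minimality it can be colored with $r+x-1$ colors. This coloring does not extend
to $v$, and therefore $v$ has at least $r+x-1$ neighbors. By
Lemma~\ref{lem:block},
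\begin{equation} \label{eq:cover}
\mbox{the blocks containing $v$ together cover at least $r+x$ vertices.}
\end{equation}

\begin{lem} \label{lem:half}
$k\ge r$.
\end{lem}
\begin{pf}
For $S\subseteq Q$, let $T(S)$ be the set of vertices of $A$ that have a
non-neighbor in $S$. If $k<r$, then $|T(Q)|<|Q|$. Choose a minimal
$S\subseteq Q$ with $|T(S)|<|S|$, and let $v\in S$. By the minimality of $S$
and Theorem~\ref{thm:hall}, the vertices of $S\setminus\{v\}$ can be paired
with distinct non-neighbors in $T(S)$. These exhaust $T(S)$, since
$|T(S)|\le |S|-1$. Thus $S\cup T(S)$ can be colored with $|S|$ colors.

The graph $H=\mathcal{G}-(S\cup T(S))$, possibly empty, is smaller than
$\mathcal{G}$ and so has a $K_{\chi(H)}$ minor. Every vertex of the clique $S$
is adjacent to every vertex of $H$. Hence $\mathcal{G}$ has a complete minor on
$|S|+\chi(H)\ge\chi(\mathcal{G})$ vertices, a contradiction. \qed
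\end{pf}

In particular, no block is the whole vertex set, so each block has a first and
a last vertex in clockwise order.

\begin{lem} \label{lem:degree}
(a) Any $x+1$ consecutive vertices form a block. In particular, $x<r$.

(b) For $1\le i\le x$, every vertex of $Q$ is adjacent to $a_i$ or to
$a_{k-x+i}$.
\end{lem}
\begin{pf}
(a) A block containing a vertex $v$ extends at most $r-1$ places anticlockwise
from $v$. By~(\ref{eq:cover}), some block containing $v$ must therefore extend
at least $x$ places clockwise from $v$.

(b) If $q\in Q$ is adjacent to neither vertex, then every block containing $q$
lies in the segment
\[
a_{k-x+i+1},\ldots,a_k,\;q_1,\ldots,q_r,\;a_1,\ldots,a_{i-1}.
\]
This segment has $(x-i)+r+(i-1)=r+x-1$ vertices, contrary
to~(\ref{eq:cover}). \qed
\end{pf}

\begin{lem} \label{lem:minor}
Every block contained in $A$ has at most $2x-1$ vertices.
\end{lem}
\begin{pf}
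Otherwise there is a block $K=\{a_{t+1},\ldots,a_{t+2x}\}$ with
$0\le t\le k-2x$. Cut $A$ at the middle of $K$, and split each side into
residue classes modulo $x$. That is, for $1\le i\le x$ put
\begin{eqnarray*}
L_i &=& \{a_j : 1\le j\le t+x,\ j\equiv i \pmod x\},\\
R_i &=& \{a_j : t+x<j\le k,\ j\equiv k+i \pmod x\}.
\end{eqnarray*}
These $2x$ sets are disjoint. Each is connected by Lemma~\ref{lem:degree}(a),
and each contains a vertex of the clique $K$. So the $x$ sets $P_i=L_i\cup R_i$
are connected, and every two of them are joined by an edge. Moreover,
$a_i\in L_i$ and $a_{k-x+i}\in R_i$, so by Lemma~\ref{lem:degree}(b) every
vertex of $Q$ has a neighbor in $P_i$. Thus
$P_1,\ldots,P_x,\{q_1\},\ldots,\{q_r\}$ are the branch sets of a $K_{r+x}$
minor, a contradiction. \qed
\end{pf}

\begin{thm} \label{thm:main}
Every proper circular arc graph $G$ has a $K_{\chi(G)}$ minor.
\end{thm}
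\begin{pf}
If not, take $\mathcal{G}$ as above. We obtain a contradiction by coloring
$\mathcal{G}$ with $c=r+x-1$ colors.

Let $d$ be the least nonnegative integer such that $c$ divides $n+d$. Then
\[
d\;\le\; c-1\;=\;(x-1)+(x-1)+(r-x).
\]
We insert $d$ blanks into the cyclic order, in the following three groups,
filling each group before starting the next:
\begin{enumerate}
\item up to $x-1$ blanks between $a_k$ and $q_1$;
\item up to $x-1$ blanks between $q_r$ and $a_1$;
\item up to $r-x$ blanks between $a_{2x-1}$ and $a_{2x}$.
\end{enumerate}
If the third group is needed, then $d>2(x-1)$, and Lemma~\ref{lem:half} gives
$n+d>2r+2(x-1)=2c$. Hence $n+d\ge 3c$ and $n\ge 2c+1$, that is,
\begin{equation} \label{eq:long}
k\ge r+2x-1.
\end{equation}
In particular, $a_{2x}$ exists in this case.

Now color the $n+d$ positions, blanks included, with
$1,2,\ldots,c,1,2,\ldots,c,\ldots$ around the circle. Since $c$ divides $n+d$,
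any $c$ consecutive positions get distinct colors. By Lemma~\ref{lem:block}, it
suffices to show that every block $B$ occupies at most $c$ positions, counting
the blanks that it encloses between its first and last vertices.

Suppose that $B$ encloses no blank of the third group. It cannot enclose both
of the other groups, for it would then properly contain $Q$ or $A$, each of
which has at least $r$ vertices. So $B$ occupies at most $r+(x-1)=c$ positions.

Suppose that $B$ encloses a blank of the third group, so that it passes from
$a_{2x-1}$ to $a_{2x}$. It does not contain all of $a_1,\ldots,a_{2x}$, by
Lemma~\ref{lem:minor}. Nor does it contain all of $a_{2x-1},\ldots,a_k$, since
by~(\ref{eq:long}) these are more than $r$ vertices. Hence $B\subseteq A$, and
by Lemma~\ref{lem:minor} it occupies at most $(2x-1)+(r-x)=c$ positions.

The coloring is therefore proper, which contradicts $\chi(\mathcal{G})=c+1$.
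\qed
\end{pf}

\begin{rem}
Dominating minors.
\end{rem}
Following Illingworth and Wood~\cite{IW}, call a sequence of branch sets
$T_1,\ldots,T_t$ {\em dominating} if, whenever $i<j$, every vertex of $T_j$ has
a neighbor in $T_i$. Illingworth and Steiner~\cite{IS} show that in general a
graph $G$ need not have a dominating $K_{\chi(G)}$ minor. For proper circular
arc graphs one always exists, by the same proof applied to a minimum
counterexample to this stronger statement. Only the two constructions of minors
need checking. In Lemma~\ref{lem:half}, list the vertices of $S$ after the
branch sets in $H$. In Lemma~\ref{lem:minor}, the sequence
$P_1,\ldots,P_x,\{q_1\},\ldots,\{q_r\}$ is already dominating. Indeed, each
vertex of $A$ is one of $x$ consecutive vertices of $A$ on the same side of the
cut, and these form a clique that meets every $P_i$.

\end{document}
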